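\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ze}{\zeta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Ps}{\Psi}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ups}{\Upsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\barm}{\overline{M}}
\newcommand{\hatm}{\widehat{M}}
\newcommand{\hato}{\widehat{\Omega}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
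\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Boundary Regularity and Projective Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Consider an arbitrary connected open subset of a smooth projective
  manifold, and on it a pseudo--Riemannian metric which has the given
  geodesic paths. We prove that if the boundary is at infinity (for
  instance, if the metric is complete), then attaching the end points of
  rectifiable curves always produces a smooth manifold with boundary.
  Nothing is assumed about the regularity of the boundary, the signature
  or the curvature. The metric is projectively compact of order $2$ along
  each boundary component on which the scalar curvature is somewhere
  non--zero, and all other components are totally geodesic. \v Cap and
  Gover obtained order $2$ under the assumption that the boundary is
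  smooth, so their assumption becomes a conclusion. We also describe the
  topological boundary. It is a smooth hypersurface whenever the domain
  is locally connected along it, and an embedding of hyperbolic space
  shows that some such condition is needed.
\end{abstract}

\subjclass[2020]{Primary 53A20, 53B10, 53C21; Secondary 35N10, 53C22,
  53C50}

\maketitle

\section{Introduction}

Let $N$ be a smooth manifold of dimension $n+1\geq 2$ which carries a
smooth projective structure, and let $M\subset N$ be a connected open
subset. We are interested in pseudo--Riemannian metrics $g$ on $M$ whose
geodesic paths are those of $N$, and for which the boundary $\partial M$
is at infinity. The basic examples are the Klein metric on a ball and the
flat metrics on an affine chart of projective space. We ask which domains
$M$ can occur, and how $g$ behaves towards their boundary.

In the parallel problem for conformal structures there is no restriction
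on the domain, since any open subset of a Riemannian manifold carries a
complete metric in the given conformal class. Constant scalar curvature
does not force the boundary to be a hypersurface either, as the complement
of a subsphere in a round sphere shows. Even the conformal boundary of
Minkowski space has singular points. So smoothness of the boundary is a
genuine assumption in the definition of conformal compactness.

The same assumption is built into the notion of \textit{projective
  compactness}, which \v Cap and Gover developed in
\cite{Proj-comp,Proj-comp2}, and into its recent weakening in
\cite{b-calc}. Projective compactness comes with an order $\al>0$, which
records how fast the volume grows. The main result of \cite{Scalar},
Theorem 5 there, concerns a metric on the interior of a smooth manifold
with boundary. It is assumed that the projective structure extends
smoothly to the boundary, that the Levi--Civita connection does not extend
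near any boundary point, and that the boundary value of the scalar
curvature has no zeros. The conclusion is that the metric is projectively
compact of order $2$. A converse is proved in \cite{Proj-comp2}, where it
is also shown that this boundary value is locally constant. Flood and
Gover \cite{FG} obtained an analogue of order $1$ for scalar flat metrics,
under a rank assumption.

There are two kinds of earlier results in which smoothness of a projective
boundary is derived. The first starts from a solution of the metricity
equation which is given on all of $N$. It is shown in \cite{FG} that the
degeneracy locus of such a solution is a smooth hypersurface (unless it is
empty or all of $N$) if the associated tractor has constant rank $n+2$ or
constant rank $n+1$. This extends results on holonomy reductions from
\cite{CGH}. The second is due to Frances \cite[Theorem 1.10]{Frances}. It
applies to embeddings of quotients of smoothly bounded domains in the flat
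model, so for example to complete hyperbolic manifolds, and shows that the
boundary of the image is smooth provided that it is locally the graph of a
continuous function.

Our main result, Theorem \ref{thm:main}, needs none of these assumptions.
Let $\hatm$ be obtained from $M$ by attaching the end points of curves in
$M$ which have finite length in $N$. We prove that $\hatm$ is
\textit{always} a smooth manifold with boundary, immersed in $N$. Thus a
projective infinity has no corners, no cusps and no parts of higher
codimension. If the scalar curvature is non--zero at one point of a
boundary component, then $g$ is projectively compact of order $2$ along
that component. Any other component is totally geodesic, and along it
either $g$ is projectively compact of order $2/k$ for an integer
$k\geq 2$, or its volume density grows faster than any power. This
contains Theorem 5 of \cite{Scalar}, which is not used in the proof.

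One might hope that the topological boundary of $M$ is always smooth, too.
This is false, even for hyperbolic space, see Example \ref{ex:spiral}.
Theorem \ref{thm:top} shows that the obstruction is purely topological.
Apart from two smooth sheets touching each other, the only thing that can
go wrong is that infinitely many local components of $M$ accumulate, and
this happens only along geodesics contained in $\partial M$. In
particular, if the closure of $M$ is a topological manifold with interior
$M$, then it is a smooth submanifold with boundary, see Corollary
\ref{final}.

The difficulty is that, on a rough domain, the solution $\ze$ of the
metricity equation determined by $g$ is not known to extend to a
neighborhood of a boundary point, or even to be bounded there. We
therefore work inside $M$. Vector fields in the image of $\ze$ cannot
reach the boundary in finite time, and their flows allow us to lower the
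dimension until $\ze$ vanishes at the point in question. There we find a
flow which contracts a neighborhood to that point. This bounds the growth
of the volume, and an ordinary differential equation along null geodesics
then determines the shape of the domain.

\section{Results}

\subsection{Projective structures and boundaries at infinity}\label{2.1}
All connections are torsion free, and smooth means $C^\infty$. For a
connection $\nabla$ and a one--form $\Ups$ we write $\nabla+\Ups$ for the
connection
$$
(\xi,\eta)\mapsto\nabla_\xi\eta+\Ups(\xi)\eta+\Ups(\eta)\xi .
$$
The connections of this form make up the \textit{projective structure} of
$\nabla$. Following \cite{Proj-comp}, a metric with Levi--Civita
connection $\nabla$ on the interior of a manifold with boundary is
\textit{projectively compact of order $\al$} if $\nabla+\frac{du}{\al u}$
extends smoothly to the boundary for local defining functions $u$. This is
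a local condition, which does not involve compactness of the manifold.

From now on, $N$ is a manifold without boundary of dimension $n+1\geq 2$
with a projective structure, and $M\subset N$ is a connected open subset
with closure $\barm$ and topological boundary $\partial M$. Further, $g$
is a pseudo--Riemannian metric on $M$ which is \textit{compatible}, in the
sense that its Levi--Civita connection $\nabla$ lies in the projective
class. Its scalar curvature is denoted by $S$.

We fix a positive volume density $\nu$ on $N$ and let $D$ be the
connection in the projective class which preserves $\nu$. Then on $M$ we
have
\begin{equation}\label{tau}
D=\nabla+\tfrac{d\tau}{2\tau},\qquad\text{where }
\tau:=(\vol(g)/\nu)^{-\frac{2}{n+2}} .
\end{equation}
If $c$ is a $D$--geodesic in $M$, then $\tau c'$ is $\nabla$--parallel
along $c$. So $\int dt/\tau(c(t))$ is an affine parameter for $\nabla$. We
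say that $\partial M$ is \textit{at infinity} if this parameter is
unbounded for each $D$--geodesic $c:[0,1]\to N$ with $c([0,1))\subset M$
and $c(1)\in\partial M$. This holds if $g$ is geodesically complete.

Next, choose a complete Riemannian metric on $N$. For $x,y\in M$ let
$\dist(x,y)$ be the infimum of the lengths, for this auxiliary metric, of
the curves \textit{in $M$} from $x$ to $y$. Let $\hatm$ be the completion
of $(M,\dist)$ and put $\partial\hatm:=\hatm\setminus M$. The inclusion of
$M$ extends to a continuous map $\iota:\hatm\to N$, which sends
$\partial\hatm$ onto a dense subset of $\partial M$. Since any two
Riemannian metrics are comparable on compact sets, the topological space
$\hatm$ and the map $\iota$ do not depend on the auxiliary metric. Related
completions are used to study boundaries of geometric structures in
\cite{Schmidt,Frances}.

\subsection{The metricity equation on a rough domain}\label{2.2}
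We will argue by induction on the dimension, so we need a local setting
which does not refer to $N$. Let $g$ be a metric on a connected open set
$\Om\subset\R^m$, where $m\geq 2$, and let $\Ps^k_{ij}$ be the tracefree
part of its Christoffel symbols. (By Proposition 2 of \cite{Scalar}, these
functions control the extension of the projective structure.) We assume
that there are constants $C_0,C_1,\dots$ such that
\begin{equation}\tag{P1}
|\partial^\ell\Ps|\leq C_\ell\quad\text{on $\Om$, for all }\ell\geq 0 .
\end{equation}
Norms and inner products are Euclidean. Using Euclidean length, we define
$\dist$, $\hato$, $\partial\hato$ and $\iota:\hato\to\R^m$ as above. For
$p\in\hato$ we put
$$
\Om(p,r):=\{x\in\Om:\dist(x,p)<r\}.
$$
This set is connected, since it contains almost shortest paths from any of
its points to all points sufficiently close to $p$.

Let $D$ be the connection with coefficients $\Ps^k_{ij}$ and put
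$$
\tau:=|\det(g_{ij})|^{-\frac1{m+1}},\qquad \Ups:=\tfrac{d\tau}{2\tau},
\qquad \ze^{ij}:=\tau^{-1}g^{ij},\qquad \la^i:=\ze^{ij}\Ups_j .
$$
Then $D=\nabla+\Ups$ and $\tau=|\det\ze|$. We view $\ze$ as a map from
covectors to vectors, with operator norm $|\ze|$. From $\nabla g=0$ we get
\begin{equation}\label{metricity}
D_i\ze^{jk}=\delta^j_i\la^k+\delta^k_i\la^j,\qquad \ze(d\tau)=2\tau\la .
\end{equation}
The first of these is the metricity equation of \cite{Mikes,Sinjukov}.
Further, we put
$$
B^j_i:=D_i\la^j,\qquad \rho:=\tfrac1m B^i_i,\qquad H:=(\ze,\la,\rho),
$$
$$
K:=\tau\ze^{-1}=\tau^2g,\qquad T:=K(\la,\la)=\tfrac12d\tau(\la).
$$
Up to a change of variables, $H$ is the tractor used in \cite{Scalar}. Up
to sign, $K$ is the adjugate matrix of $\ze$. So $\tau$, $K$ and $T$ are
polynomials in $H$, and $d\tau=2K(\la,\cdot)$. Observe that
$K(c',c')=g(\tau c',\tau c')$ is constant along each $D$--geodesic $c$.

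Part (1) of the following lemma is the well known prolongation of
\eqref{metricity}, see \cite{EM}, and part (4) is a form of the expression
for $S$ found in \cite{Scalar}. Differential equations along null
geodesics, as in part (3), are used for geodesically equivalent metrics in
\cite{KM}.

\begin{lemma}\label{lem:basic}
  Assume {\rm (P1)}. Then the following hold, with constants which depend
  only on $m$ and the $C_\ell$.

  (1) We have $|B-\rho\id|\leq C|\ze|$. The map $H$ and all its
  derivatives extend continuously to $\hato$, and $H$ has no zeros there.
  For $p\in\hato$, each derivative of $H$ is bounded on $\Om(p,1)$ by a
  constant times $|H(p)|$.

  (2) At each point of $\Om$ we can write $dT=\ka\,d\tau+\tau\om$, with a
  number $\ka$ and a covector $\om$ such that $|\ka-\rho|\leq C|\ze|$ and
  $|\om|\leq C|\la|$.

  (3) If $c$ is a $D$--geodesic in $\Om$ which is null for $g$, then
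  $f:=\sqrt{\tau\circ c}$ satisfies $|f''|\leq C|c'|^2f$.

  (4) We have $S=m(m-1)(\rho\tau-T)+\tau\ze^{ij}\Ric^D_{ij}$.
\end{lemma}
\begin{proof}
  (1) Let $\mathcal R$ be the curvature of $D$. Differentiating
  \eqref{metricity} and alternating gives
  \begin{equation}\label{ricci}
  \mathcal R_{ij}{}^k{}_a\ze^{a\ell}+\mathcal R_{ij}{}^\ell{}_a\ze^{ka}
  =\delta^k_jB^\ell_i+\delta^\ell_jB^k_i-\delta^k_iB^\ell_j
  -\delta^\ell_iB^k_j .
  \end{equation}
  Contracting $j$ with $k$, the right hand side becomes
  $m(B^\ell_i-\rho\delta^\ell_i)$. So $B=\rho\id+\mathcal R*\ze$, where
  $*$ stands for a linear combination of contractions. Inserting this into
  $D_iB^k_j-D_jB^k_i=\mathcal R_{ij}{}^k{}_a\la^a$ and contracting, we get
  $(m-1)d\rho=\mathcal R*\la+D\mathcal R*\ze$. Hence $\partial_iH=A_iH$
  for matrices $A_i$ which are bounded together with all their
  derivatives. Thus $\log|H|$ is Lipschitz for $\dist$, and each
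  derivative of $H$ is pointwise bounded by a constant times $|H|$. This
  implies (1).

  (2) For a covector $\al$ put $(B^*\al)_i:=B^j_i\al_j$. Contracting
  \eqref{ricci} with $\al_k\al_\ell$, we get
  $|\al\wedge B^*\al|\leq C|\al|\,|\ze(\al)|$. So for $\al\neq 0$ we have
  \begin{equation}\label{key}
  |B^*\al-\ka\al|\leq C|\ze(\al)|,\qquad\text{where }
  \ka:=\langle B^*\al,\al\rangle/|\al|^2 ,
  \end{equation}
  and $|\ka-\rho|\leq C|\ze|$ by (1). Differentiating
  $T=\tau\ze^{-1}(\la,\la)$, we obtain
  $$
  D_iT=2\tau\Ups_i\Ups(\la)-\tau\Ups_j\Ups_kD_i\ze^{jk}+2\tau\Ups_jB^j_i
  =(B^*d\tau)_i .
  $$
  Now apply \eqref{key} to $\al=d\tau$ and use $\ze(d\tau)=2\tau\la$.
  Where $d\tau=0$, take $\ka=\rho$ and $\om=0$.

  (3) Differentiating $\la=\ze(\Ups)$ in the direction of a vector $v$
  gives
  \begin{equation}\label{Bv}
  Bv=\Ups(\la)v+\Ups(v)\la+\ze(D_v\Ups).
  \end{equation}
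  Take $v=c'$ and $\al=\ze^{-1}(v)$, so that $\al(v)=0$. Then
  $\al(Bv)=\Ups(v)^2+(D_v\Ups)(v)=f''/f$, while \eqref{key} shows that
  $|\al(Bv)|\leq C|v|^2$.

  (4) The Ricci tensor of $\nabla=D-\Ups$ is
  $\Ric^D_{ij}+(m-1)(D_i\Ups_j+\Ups_i\Ups_j)$. The trace of \eqref{Bv}
  reads as $\ze^{ij}D_i\Ups_j=m\rho-(m+1)\Ups(\la)$. Contracting the Ricci
  tensor with $\tau\ze^{ij}$ and using $T=\tau\Ups(\la)$ gives the result.
\end{proof}

We call $(\Om,g,p)$ a \textit{patch} with \textit{base point} $p\in\hato$
if (P1) holds and there is $R\in(0,1]$ such that
\begin{equation}\tag{P2}
\tau(q)=0\quad\text{for all $q\in\partial\hato$ with }\dist(q,p)<R .
\end{equation}
We refer to $m,R,C_0,C_1,\dots$ as the \textit{constants} of the patch and
write $\Om(r)$ for $\Om(p,r)$. Any point at distance less than $R$ from
$p$ can also serve as a base point, with a smaller $R$. Multiplying $g$ by
a non--zero constant does not change $\Ps$, and in this way $H$ can be
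multiplied by any non--zero constant. Condition (P2) will be used in the
following form.

\medskip
\noindent\textit{Continuation principle.} A curve $[0,t_1)\to\Om(r)$ of
finite length, where $r<R$, either converges to a point of $\Om$, or else
it converges to a point of $\partial\hato$ and $\tau$ tends to zero along
it.
\medskip

To apply all this to $M\subset N$, take a chart centered at $z\in N$ in
which $\nu$ is the coordinate volume density, and whose image contains the
closed ball of radius $2R$. Given $p\in\hatm$ with $|\iota(p)|<R$, let
$\Om$ be the component of $M\cap\{|x|<2R\}$ which contains the points of
$M$ close to $p$. Then $\hato$ and $\hatm$ agree near $p$, the two
meanings of $D$ and $\tau$ coincide, and (P1) holds with constants which
do not depend on $p$. In particular, $\tau$ extends to a locally Lipschitz
function on $\hatm$.

\begin{prop}\label{prop:infinity}
  The following conditions are equivalent.
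  \begin{itemize}
  \item[(a)] $\partial M$ is at infinity.
  \item[(b)] $\tau$ vanishes on $\partial\hatm$.
  \item[(c)] No point $p\in\partial\hatm$ has a neighborhood
    $U\subset\hatm$ such that the Christoffel symbols of $\nabla$, in a
    chart around $\iota(p)$, and all their derivatives are bounded on
    $U\cap M$.
  \end{itemize}
  If they hold, then the triples $(\Om,g,p)$ just described are patches,
  with constants which do not depend on $p$.
\end{prop}
\begin{proof}
  Assume (b). For a geodesic $c$ as in Section \ref{2.1} we get
  $\tau(c(t))\leq C(1-t)$, which implies (a). If the Christoffel symbols
  were bounded near $p\in\partial\hatm$, then $\log\tau$ would be
  Lipschitz near $p$ by \eqref{tau}. So (c) holds, too.

  Conversely, suppose that $\tau(p)>0$ for some $p\in\partial\hatm$. Then
  $\Ups$ and its derivatives are bounded near $p$, so (c) fails. For
  $x\in M$ close to $p$, follow the short $D$--geodesic from $x$ to
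  $\iota(p)$ until it first meets $\partial M$. This segment stays close
  to $p$ in $\hatm$, so $1/\tau$ is bounded on it and (a) fails.

  Finally, a point of $\partial\hato$ at distance less than $R$ from $p$
  lies over $\{|x|<2R\}\setminus M$. So it determines a point of
  $\partial\hatm$, and (P2) follows from (b).
\end{proof}

In the setting of \cite{Scalar}, one obtains $N$ by attaching an outer
collar to the given manifold with boundary, and extending a smooth
connection from the projective class. Then $\hatm=\barm$, and (c) is the
hypothesis of \cite{Scalar} that $\nabla$ does not extend smoothly near
any boundary point.

\subsection{Restriction to a hyperplane}\label{2.3}
For any one--form $\be$, equation \eqref{metricity} shows that
\begin{equation}\label{log}
\ze(\be)\cdot\log\tau=2\be(\la).
\end{equation}
So if $\be$ is bounded, $\tau$ cannot tend to zero in finite time along
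the flow of $\ze(\be)$. We use this to push a patch into a hyperplane.

Consider a patch with $|H(p)|\leq 2$ and $|\ze(p)|\geq a>0$. After a
Euclidean motion, we may assume that $\iota(p)=0$ and
$|\ze^{00}(p)|\geq a$, where the coordinates are $x^0,\dots,x^{m-1}$. Put
$X:=\ze(dx^0)/\ze^{00}$, so that $dx^0(X)=1$.

\begin{lemma}\label{lem:slice}
  There are $0<r_1<r_0\leq R$ and $C>0$, depending only on $a$ and the
  constants of the patch, and a connected open subset $\Om'$ of
  $\Om(r_0)\cap\{x^0=0\}$, with the following properties.

  (1) On $\Om(r_0)$ we have $|\ze^{00}|\geq a/2$, and $X$ and all its
  derivatives are bounded. For $x\in\Om(r_1)$ and $|t|\leq r_1$, the flow
  $\Fl^X_t(x)$ is defined and lies in $\Om(r_0)$. The point
  $\pi(x):=\Fl^X_{-x^0}(x)$ lies in $\Om'$, and
  $\dist(x,\pi(x))\leq C|x^0|$.

  (2) There is a point $p'\in\widehat{\Om'}$ which is sent to $p$ by the
  natural map $\widehat{\Om'}\to\hato$, and $p'=p\in\Om'$ if $p\in\Om$.
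  The restriction $g'$ of $g$ to $\Om'$ is non--degenerate, and its data
  satisfy $\tau'=|\ze^{00}|^{-1/m}\tau$. The kernels of $\ze'(p')$ and
  $\ze(p)$ have the same dimension.

  (3) If $m\geq 3$, then $(\Om',g',p')$ is a patch, whose constants depend
  only on $a$ and the constants of $(\Om,g,p)$.
\end{lemma}
\begin{proof}
  (1) Lemma \ref{lem:basic} provides $r_0$ and the bounds, say
  $|X|\leq C$. Choose $r_1$ with $(1+C)r_1<r_0$. The claim on the flow
  then follows from \eqref{log} and the continuation principle. Since
  $|x^0|\leq\dist(x,p)$, the map $\pi$ is defined on $\Om(r_1)$. Its image
  is connected, and we let $\Om'$ be the component of
  $\Om(r_0)\cap\{x^0=0\}$ which contains it.

  (2) The differential of $\pi$ is bounded, and almost shortest paths
  between points of $\Om(r_1/3)$ stay in $\Om(r_1)$. Hence $\pi$ maps a
  sequence converging to $p$ to a Cauchy sequence in $\Om'$. Its limit
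  $p'$ is sent to $p$ by the last estimate in (1). If $p\in\Om$, then
  $p'=\pi(p)=p$. Since $\det g'=g^{00}\det g$, the metric $g'$ is
  non--degenerate and $\tau'=|\det g'|^{-1/m}$ is as claimed. For indices
  $i,j\geq 1$ we get
  $$
  (\ze')^{ij}=|\ze^{00}|^{1/m}\big(\ze^{ij}-\ze^{0i}\ze^{0j}/\ze^{00}\big),
  $$
  which implies the statement on the kernels.

  (3) The field $X$ is $g$--orthogonal to the hyperplane. So for
  $i,j,k\geq 1$, the Christoffel symbols of $g'$ are
  $\Ga^k_{ij}-\Ga^0_{ij}X^k$. Here $\Ga^0_{ij}=\Ps^0_{ij}$, and
  $\Ga^k_{ij}-\Ps^k_{ij}$ is pure trace. Thus $\Ps'$ is the tracefree part
  of $\Ps^k_{ij}-\Ps^0_{ij}X^k$, which proves (P1). Let
  $q'\in\partial\widehat{\Om'}$ have distance less than $r_0$ from $p'$,
  and let $q\in\hato$ be its image. If $q$ were in $\Om$, it would lie in
  $\Om(r_0)\cap\{x^0=0\}$ and in the closure of the component $\Om'$. This
  would give $q'=q\in\Om'$. So $q\in\partial\hato$, whence $\tau(q)=0$ and
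  $\tau'(q')=0$.
\end{proof}

\subsection{The case of corank one}\label{2.4}
Suppose that the base point $p$ of a patch lies in $\partial\hato$. Then
$\det\ze(p)=0$, and we call the dimension of the kernel of $\ze(p)$ the
\textit{corank} of $p$. We say that $p$ is \textit{regular} if there is a
smooth chart $(u,y)$, which is centered at $\iota(p)$ and maps a
neighborhood $W\subset\R^m$ of that point onto a ball, such that
\begin{itemize}
\item $W_+:=\{u>0\}$ is contained in $\Om$, and points of $W_+$ which tend
  to $\iota(p)$ in $\R^m$ tend to $p$ in $\hato$;
\item on $W_+$ we have $\tau=F(u)e^w$, where $F$ and $w$ are smooth up to
  $u=0$ and $F(0)=0$.
\end{itemize}
In this case $\{u=0\}$ does not meet $\Om$, because $\tau$ is positive and
continuous on $\Om$. So $W_+$ is a component of $W\cap\Om$, and it
contains the connected set $\Om(r)$ for small $r$. Consequently, $\iota$
maps a neighborhood of $p$ in $\hato$ homeomorphically onto a neighborhood
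of $\iota(p)$ in $\{u\geq 0\}$. Having bounded derivatives, $H$ is smooth
up to the boundary there. Part (2) of Lemma \ref{lem:basic} shows that
$dT\wedge d\tau=0$ along the boundary. Since $d\tau(\la)=2T$, we conclude
that, near a regular point,
\begin{equation}\label{Tconst}
\text{$T|_{\partial\hato}$ is locally constant where it is non--zero.}
\end{equation}

\begin{prop}\label{prop:one}
  Points of corank one are regular.
\end{prop}
\begin{proof}
  We use induction on $m$. Since $m\geq 2$, we have $\ze(p)\neq 0$, so
  Lemma \ref{lem:slice} applies after rescaling $g$. If $m\geq 3$, then
  $p'$ is regular by the induction hypothesis. If $m=2$, then $\Om'$ is an
  interval with end point $p'$, and $\tau'$ has bounded derivatives and
  vanishes at $p'$. So $p'$ is again regular, with $u=\pm x^1$ and
  $F=\tau'$.

  Let $\psi'(u,y)$ be the inverse of the resulting chart of the
  hyperplane. For small $(u,y,t)$ with $u>0$ put
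  $\psi(u,y,t):=\Fl^X_t(\psi'(u,y))$. This lies in $\Om$ and tends to $p$
  as $(u,y,t)\to 0$. As all derivatives of $X$ are bounded, so are those
  of its flow, and hence those of $\psi$. Thus $\psi$ extends smoothly to
  $u=0$, and then to a full neighborhood of the origin. Since
  $x^0\circ\psi=t$ and $\psi(u,y,0)=\psi'(u,y)$ for $u>0$, the extension
  is a diffeomorphism near the origin. Finally, \eqref{log} gives
  $$
  \tau(\psi(u,y,t))=\big(|\ze^{00}|^{1/m}\tau'\big)(\psi'(u,y))\,
  \exp\int_0^t\frac{2\la^0}{\ze^{00}}(\psi(u,y,s))\,ds ,
  $$
  which has the required form.
\end{proof}

\subsection{Contracting flows}\label{2.5}
At a point of higher corank, Lemma \ref{lem:slice} can be applied until
$\ze$ vanishes at the base point. We now develop the tools for that
situation. Call a vector field $V$ on $\Om(r)$ \textit{expanding} if its
directional derivatives satisfy
$\langle\partial_vV,v\rangle\geq\frac9{10}|v|^2$ for all $v\in\R^m$.

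\begin{lemma}\label{lem:sink}
  Given a patch and $r\leq R$, let $V$ be expanding on $\Om(r)$, and let
  $U\subset\Om(r/2)$ be a connected open set on which $|V|\leq r/10$. Let
  $\ph_t$ be the flow of $-V$.

  (1) For $x\in U$ and $t\geq 0$ we have
  $|V(\ph_t(x))|\leq e^{-9t/10}|V(x)|$. The forward trajectory of $x$ has
  length at most $\frac{10}9|V(x)|\leq r/9$ and converges to a point
  $\sigma(x)\in\hato$. Either it is defined for all $t\geq 0$, or it
  \emph{escapes}, meaning that it reaches $\sigma(x)\in\partial\hato$ in
  finite time.

  (2) If no trajectory from $U$ escapes, then $\sigma$ is constant on $U$
  and $\dist(\ph_t(x),\sigma(x))\leq re^{-9t/10}$.
\end{lemma}
\begin{proof}
  As long as a trajectory stays in $\Om(r)$, the variational equation
  shows that the differential of $\ph_t$ has norm at most $e^{-9t/10}$.
  Applying this to $V(x)$ gives the estimates in (1). They keep the
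  trajectory in $\Om(2r/3)$, and (1) follows. In (2), join two points of
  $U$ by a smooth path in $U$. The length of its image under $\ph_t$ tends
  to zero, so both points have the same limit. The last estimate follows
  by integrating the first one in (1).
\end{proof}

\begin{lemma}\label{lem:fields}
  There is $\ep_0\in(0,1]$, depending only on $m$ and the $C_\ell$, such
  that the following hold for any patch and any $r\leq R$.

  (A) Suppose that $|H(p)|\leq 2$, $|\la(p)|\geq b>0$, $r\leq\ep_0b$, and
  $|\ze|\leq\ep_0b$ on $\Om(r)$. Put
  $\be:=\langle\la(p),\cdot\rangle/|\la(p)|^2$. Then on $\Om(r)$ the field
  $V:=\ze(\be)$ is expanding and $|V\cdot\log\tau|\leq 5/2$.

  (B) Suppose that $|H(p)|=1$, $\rho(p)\geq 0$, $r\leq\ep_0$, and
  $|\ze|,|\la|\leq\ep_0$ on $\Om(r)$. Then on $\Om(r)$ the field $V:=\la$
  is expanding, and $h:=\la\cdot\log\tau$ satisfies
  \begin{equation}\label{riccati}
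  \la\cdot h=2\ka h-h^2+2\om(\la),\qquad |\ka-1|\leq\tfrac1{10},\quad
  |\om(\la)|\leq\tfrac1{10}.
  \end{equation}
\end{lemma}
\begin{proof}
  (A) We have $|\be|\leq 1/b$ and $|\la-\la(p)|=O(\ep_0b)$. So
  \eqref{metricity} gives
  $$
  \partial_vV=\be(\la)v+\be(v)\la+O(|\ze|\,|\be|\,|v|)
  =v+\be(v)\la(p)+O(\ep_0|v|),
  $$
  and $\be(v)\langle\la(p),v\rangle\geq 0$. By \eqref{log},
  $V\cdot\log\tau=2+O(\ep_0)$.

  (B) Here $\rho=1+O(\ep_0)$, so $\partial_v\la=v+O(\ep_0|v|)$ by part (1)
  of Lemma \ref{lem:basic}. Since $h=2T/\tau$, part (2) of that lemma
  gives \eqref{riccati}.
\end{proof}

In case (A), the bound on $V\cdot\log\tau$ shows that no trajectory as in
Lemma \ref{lem:sink} can escape. In case (B) this needs an argument, which
is the main point of the next proof.

\begin{prop}\label{prop:lower}
  Suppose that the base point $p\in\partial\hato$ of a patch has corank at
  least two. Then there is a sequence $x_j\to p$ in $\Om$ such that
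  $\tau(x_j)/\dist(x_j,p)^3\to\infty$.
\end{prop}
\begin{proof}
  If $\ze(p)\neq 0$, then $m\geq 3$ and we pass to the patch from Lemma
  \ref{lem:slice}. The corank is unchanged, $\tau'$ is comparable to
  $\tau$, and distances in $\Om'$ are not smaller than those in $\Om$. So
  a sequence which works for $\Om'$ also works for $\Om$. By induction, we
  may thus assume that $\ze(p)=0$. Since $H(p)\neq 0$, we may also assume
  that $|H(p)|=1$ and $\rho(p)\geq 0$.

  For small $r$ we are then in case (A) of Lemma \ref{lem:fields} if
  $\la(p)\neq 0$, and in case (B) if $\la(p)=0$. In both cases $V(x)\to 0$
  as $x\to p$, so Lemma \ref{lem:sink} applies to $U=\Om(r')$ for small
  $r'$.

  We claim that no trajectory from $U$ escapes. We only have to consider
  case (B). Let $E\subset U$ be the set of points whose trajectories
  escape, and let $t(x)$ be the time at which this happens. Along a
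  trajectory, $\la\cdot\tau=2T$ and
  $\la\cdot T=2\ka T+\om(\la)\tau$, so the pair $(\tau,T)$ cannot tend to
  zero in finite time. For $x\in E$ we therefore have $T(\sigma(x))\neq 0$.
  This implies $K(\sigma(x))\neq 0$, so $\sigma(x)$ has corank one and is
  regular by Proposition \ref{prop:one}. As $d\tau(\la)=2T\neq 0$, the
  field $\la$ is transversal to the boundary there. Hence $E$ is open and
  $\sigma$ is continuous on $E$. By \eqref{Tconst}, $T\circ\sigma$ is
  locally constant on $E$.

  If $E\neq\emptyset$, there is thus $s\neq 0$ such that
  $E_s:=\{x\in E:T(\sigma(x))=s\}$ is open and non--empty. For $x\in E_s$
  we get
  \begin{equation}\label{s-bound}
  |s|\leq C|\la(\sigma(x))|\leq Ce^{-9t(x)/10}|\la(x)| .
  \end{equation}
  So $t(x)$ is bounded on $E_s$. Since the domain of a flow is open, each
  point in the closure of $E_s$ in $U$ lies in $E$, and hence in $E_s$. As
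  $U$ is connected, $E_s=U$. But then letting $x\to p$ in \eqref{s-bound}
  gives $s=0$. This proves the claim.

  So $\sigma$ is constant on $U$. Letting $x\to p$ in
  $\dist(x,\sigma(x))\leq\frac{10}9|V(x)|$, we see that its value is $p$.
  Fix $x\in U$. Along its trajectory we have $V\cdot\log\tau\leq 5/2$. In
  case (A) we know this already. In case (B), \eqref{riccati} shows that
  whenever $h\geq 5/2$,
  $$
  \tfrac d{dt}h(\ph_t(x))\geq h^2-\tfrac{11}5h-\tfrac15\geq\tfrac1{20}h^2,
  $$
  so a value $h\geq 5/2$ would make $h$ blow up in finite time. In both
  cases we conclude that
  $$
  \tau(\ph_t(x))\geq e^{-5t/2}\tau(x),\qquad
  \dist(\ph_t(x),p)^3\leq r^3e^{-27t/10},
  $$
  and we can take $x_j=\ph_j(x)$.
\end{proof}

\subsection{The case of higher corank}\label{2.6}
We return to $M\subset N$, so that $D$ is defined on a full neighborhood
of each boundary point.

\begin{prop}\label{prop:two}
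  Suppose that $\partial M$ is at infinity and that $p\in\partial\hatm$
  has corank at least two. Then the corank equals two, and $p$ is regular.
  One can take $F(u)=u^2$, with $u$ a linear function of the normal
  coordinates of $D$ centered at $\iota(p)$.
\end{prop}
\begin{proof}
  We work in a patch as in Proposition \ref{prop:infinity}, with
  $\iota(p)=0$, and write $\ell(x):=\dist(x,p)$.

  We first compute the two--jet of $\tau=\pm\det\ze$ at $p$. The
  differential of $\det$ vanishes at $\ze(p)$. So $K(p)=0$ and
  $d\tau(p)=0$, and the second derivatives of $\ze$ do not contribute to
  the quadratic Taylor term $Q(v)=\frac12(D_vd\tau)(v)$ at $p$. Since $D$
  preserves the coordinate volume, \eqref{metricity} shows that
  $\pm Q(v)$ is the coefficient of $t^2$ in
  $$
  \det\big(\ze(p)+t(v\otimes\la(p)+\la(p)\otimes v)\big).
  $$
  This vanishes if the corank exceeds two. Otherwise, let $\al_1,\al_2$ be
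  a basis of the kernel of $\ze(p)$. Then the coefficient is a constant
  multiple of $(\al_1(v)\al_2(\la)-\al_2(v)\al_1(\la))^2$. The function
  $\tau-Q$ has bounded third derivatives on $\Om(R)$, and its two--jet
  tends to zero at $p$. Integrating three times along almost shortest
  paths, we get
  \begin{equation}\label{taylor}
  |\tau(x)-Q(x)|\leq C\ell(x)^3\qquad\text{for }x\in\Om(R).
  \end{equation}
  For the sequence from Proposition \ref{prop:lower}, this gives
  $Q(x_j)/\ell(x_j)^3\to+\infty$. Hence the corank is two, and
  $Q=\theta^2$ for a non--zero linear form $\theta$. Passing to a
  subsequence and choosing the sign of $\theta$, we may assume that
  $\theta(x_j)>0$, $\theta(x_j)^2>4C\ell(x_j)^3$ and $\ell(x_j)<R/2$ for
  all $j$.

  Next we show that the open set
  $$
  G:=\{z\in\R^{n+1}:|z|<R/2,\ \theta(z)>0,\ \theta(z)^2>4C|z|^3\}
  $$
  is contained in $\Om$, and that $\ell(z)\leq|z|$ on $G$. For $z\in G$,
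  consider the segment $x_j+sz$ with $0\leq s\leq 1$. As long as it stays
  in $\Om$, \eqref{taylor} gives
  \begin{align*}
  \tau(x_j+sz)&\geq(\theta(x_j)+s\theta(z))^2-C(\ell(x_j)+s|z|)^3\\
  &\geq\big(\theta(x_j)^2-4C\ell(x_j)^3\big)
  +s^2\big(\theta(z)^2-4C|z|^3\big).
  \end{align*}
  This is bounded away from zero, so the whole segment lies in $\Om$ by
  the continuation principle. Given $z\in G$, we can apply this to
  $z-x_j$, which lies in $G$ for large $j$. Thus $z\in\Om$ and
  $\ell(z)\leq\ell(x_j)+|z-x_j|$, and we let $j\to\infty$.

  Finally, let $\exp$ be the exponential map of $D$ at $0$. Consider
  $c(t)=\exp(tv)$, where $|v|=1$ and $\theta(v)>0$. Choose $t_0<R/2$,
  independent of $v$, such that $|c'|\leq 2$ on $[0,t_0]$. For small $t>0$
  we have $c(t)\in G$, so $c(t)\in\Om$ and $c(t)\to p$ as $t\to 0$. Let
  $(0,t_1)$ be the largest initial subinterval of $(0,t_0)$ which $c$ maps
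  into $\Om$. There $\ell(c(t))\leq 2t$. The constant $K(c',c')$ is zero
  because $K(p)=0$, so $c$ is a null geodesic. By part (3) of Lemma
  \ref{lem:basic}, $f=\sqrt{\tau\circ c}$ satisfies $f''=qf$, where $q$ is
  bounded independently of $v$. By \eqref{taylor},
  $f(t)=t\theta(v)+O(t^2)$, and hence
  $$
  f(t)=t\theta(v)+\int_0^t(t-s)q(s)f(s)\,ds .
  $$
  If $t_0$ is small enough, independently of $v$, this implies
  $\frac12t\theta(v)\leq f(t)\leq 2t\theta(v)$ on $(0,t_1)$. The
  continuation principle now shows that $t_1=t_0$.

  Put $W:=\exp(\{|v|<t_0\})$ and $u:=\theta\circ\exp^{-1}$. We have shown
  that $W_+\subset\Om(R)$, that points of $W_+$ tending to $0$ tend to
  $p$, and that $u^2/4\leq\tau\leq 4u^2$ on $W_+$. Having bounded
  derivatives, $\tau$ is smooth up to $u=0$. So $\tau/u^2$ is smooth and
  positive up to $u=0$.
\end{proof}

\subsection{The main result}\label{2.7}
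It remains to put the two cases together.

\begin{thm}\label{thm:main}
  Let $N$ be a smooth projective manifold of dimension $n+1\geq 2$, and
  let $M\subset N$ be any connected open subset. Let $g$ be a compatible
  pseudo--Riemannian metric on $M$ for which $\partial M$ is at infinity,
  for example a geodesically complete one.

  (1) The completion $\hatm$ is a smooth manifold with boundary
  $\partial\hatm$ and interior $M$, in such a way that $\iota:\hatm\to N$
  is a smooth immersion. The projective structure, the function $\tau$ and
  the scalar curvature $S$ extend smoothly to $\hatm$, and $S$ is constant
  on each connected component $\Si$ of $\partial\hatm$.

  (2) If $S$ is non--zero at some point of $\Si$, then $g$ is projectively
  compact of order $2$ along $\Si$.

  (3) Otherwise $\Si$ is totally geodesic. Then either $g$ is projectively
  compact of order $2/k$ along $\Si$ for an integer $k\geq 2$, or $\tau$
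  vanishes to infinite order at all points of $\Si$.
\end{thm}
\begin{proof}
  By Propositions \ref{prop:infinity}, \ref{prop:one} and \ref{prop:two},
  each point of $\partial\hatm$ is regular. The resulting boundary charts
  are compositions of $\iota$ with smooth charts of $N$. So they are
  smoothly compatible with each other and with the charts of $M$, and
  $\iota$ is an immersion. We can therefore pull back $D$ to $\hatm$. As
  $H$ is smooth up to the boundary, so are $\tau$, $T$ and $S$. By part
  (4) of Lemma \ref{lem:basic}, $S=-n(n+1)T$ on $\Si$. By \eqref{Tconst},
  each non--zero level set of $S|_\Si$ is open and closed, so $S|_\Si$ is
  constant. This proves (1).

  Locally we have $\tau=F(u)e^w$. Thus the order
  $k\in\{1,2,\dots,\infty\}$ to which $\tau$ vanishes at a point of $\Si$
  is locally constant, and hence constant. If $k$ is finite, then
  $\tau/u^k$ is smooth and positive, and \eqref{tau} shows that
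  $$
  \nabla+\tfrac{k\,du}{2u}=D-\tfrac12d\log(\tau/u^k)
  $$
  is smooth up to the boundary. So $g$ is projectively compact of order
  $2/k$. On $\Si$, the tensor $K$ has rank at most one, being the adjugate
  of a singular matrix up to sign. Therefore $T=K(\la,\la)$ vanishes if
  and only if $d\tau=2K(\la,\cdot)$ does. Hence $k=1$ if and only if
  $S|_\Si\neq 0$.

  It remains to show that $\Si$ is totally geodesic if $k\geq 2$, that is,
  that $Ddu$ vanishes on $T_p\Si\times T_p\Si$ for each $p\in\Si$. This
  condition does not depend on the defining function $u$. At a point of
  corank two, it holds by Proposition \ref{prop:two}. So let $p$ have
  corank one. By \eqref{metricity}, the field
  $\frac{F'}F\ze(du)=2\la-\ze(dw)$ is bounded near $p$, while $F'/F$ is
  unbounded as $u\to 0$. Thus $\ze(du)=0$ along $\Si$. It follows that
  $K(p)$ is a non--zero multiple of $du\otimes du$, so $d\tau=0$ gives
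  $du(\la)=0$ at $p$. Differentiating $\ze(du)=0$ in the direction of
  $v\in T_p\Si$, we obtain
  $$
  0=du(\la)v+du(v)\la+\ze(D_vdu)=\ze(D_vdu).
  $$
  Hence $D_vdu$ is a multiple of $du$, as required.
\end{proof}

All the cases in Theorem \ref{thm:main} occur. Let $\ga$ be a metric on a
connected $n$--manifold $\Si$, and let $F$ be smooth on $\R$, with
$F(0)=0$ and $F(u)>0$ for $u>0$. On $\{u>0\}\subset\R\times\Si$ consider
$$
g=\frac{du^2}{F(u)^2}+\frac{\ga}{F(u)} ;
$$
for $F=u^k$ these metrics appear in \cite{Proj-comp}. The only non--zero
coefficients of $\nabla+\frac{dF}{2F}$ are the Christoffel symbols of
$\ga$ and $\Ga^u_{ij}=\frac12F'\ga_{ij}$. So this connection is defined on
all of $\R\times\Si$, and $\tau=F$ for the product volume density.

The assumption that $\partial M$ is at infinity cannot be dropped, since a
compatible metric can be restricted to any open subset. It is also
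essential that $\nabla$ is a Levi--Civita connection. Indeed, any open
subset of $N$ has the form $\{\tau>0\}$ for a smooth function
$\tau\geq 0$. The connection $D-\frac{d\tau}{2\tau}$ then preserves a
volume density and puts the boundary at infinity.

\subsection{The topological boundary}\label{2.8}
The map $\iota$ need not be injective, as the affine chart
$\R^{n+1}\subset\R P^{n+1}$ shows. More seriously, $\partial M$ need not
be locally a finite union of hypersurfaces.

\begin{example}\label{ex:spiral}
  Let $N$ be the quotient of $\{x^0>0\}\subset\R\times\R^n$ by the linear
  map $A(x^0,x')=(2x^0,x'/2)$, with the flat projective structure. Let
  $\mathbb B$ be the open unit ball centered at $(1,4,0,\dots,0)$. Since
  $3<x^1<5$ on $\mathbb B$, the sets $A^j\mathbb B$ are pairwise disjoint.
  So $\mathbb B$ embeds as a domain $M\subset N$, on which the Klein
  metric is compatible and complete, and has constant non--zero scalar
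  curvature. For $s>0$ and large $j$, the set $A^j\mathbb B$ contains
  $(s,2^{2-j},0,\dots,0)$. Hence $M$ spirals onto the closed geodesic
  $\{x'=0\}$, and infinitely many sheets of $\partial M$ accumulate there.
\end{example}

We show that this is the only way in which regularity can fail. Let
$\La\subset N$ be the set of limits of sequences in $M$ which tend to
infinity with respect to $\dist$. This is a closed subset of $\partial M$.
We say that $M$ is \textit{finitely connected} at $z\in\partial M$ if $z$
has arbitrarily small neighborhoods whose intersection with $M$ has
finitely many components. If these intersections can be chosen to be
connected, then $M$ is \textit{locally connected} at $z$. To relate these
notions to $\La$, we need an estimate which is uniform over patches.

\begin{lemma}\label{lem:uniform}
  Consider a patch with $p\in\Om$, and let $\ep>0$. Then there are
  $q\in\Om$ and $s>0$ such that the component of $q$ in
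  $\Om\cap\{|x-q|<s\}$ is contained in $\Om(\ep)$. The number $s$ depends
  only on $\ep$ and the constants of the patch.
\end{lemma}
\begin{proof}
  We use induction on $m$. For an interval in place of a patch, the
  statement holds with $q=p$ and $s=\ep$. Normalize $g$ so that $|H(p)|=1$
  and $\rho(p)\geq 0$. Decreasing $\ep$, we may assume that
  $\ep\leq\min(R,\ep_0)$ and that $|H|\leq 2$ on $\Om(\ep)$. Put
  $$
  r:=\ep/3,\qquad b:=r/10,\qquad r_2:=\ep_0b,\qquad a:=br_2/10 .
  $$
  Each point of $\Om(2r)$ can serve as a base point, with $r$ in place of
  $R$. One of the following three cases occurs.

  \textit{Case 1: $|\ze(p_1)|\geq a$ for some $p_1\in\Om(2r)$.} Apply
  Lemma \ref{lem:slice} at $p_1$, to get $r_1<r$, $C$, $\Om'$ and $\pi$.
  By induction, there are $q\in\Om'$ and a uniform $s'>0$ such that the
  component of $q$ in $\Om'\cap\{|x-q|<s'\}$ lies in $\Om(p_1,r_1/4)$.
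  Choose $s$ with $(1+C)s\leq s'$ and $Cs\leq r_1/4$. Let $c$ be a path in
  $\Om\cap\{|x-q|<s\}$ starting at $q$, so $|x^0|<s$ along $c$. As long as
  $c$ stays in $\Om(p_1,r_1)$, its projection $\pi\circ c$ is a path in
  $\Om'\cap\{|x-q|<s'\}$ starting at $q$, and so $c$ is within distance
  $r_1/2$ of $p_1$. Thus $c$ never leaves $\Om(p_1,r_1)\subset\Om(\ep)$.

  \textit{Case 2: $|\ze|<a$ on $\Om(2r)$, and $|\la(p_1)|\geq b$ for some
    $p_1\in\Om(r)$.} Part (A) of Lemma \ref{lem:fields} applies on
  $\Om(p_1,r_2)$, and $|V|\leq a/b=r_2/10$ there. By Lemma \ref{lem:sink},
  the set $U=\Om(p_1,r_2/2)$ has diameter at most $2r_2/9<r_2/2$. Since
  $\Om$ is connected, this forces $\Om=U\subset\Om(\ep)$, so any $q$ and
  $s$ will do.

  \textit{Case 3: $|\ze|<a$ and $|\la|<b$ on $\Om(r)$.} Part (B) of Lemma
  \ref{lem:fields} applies, and we use Lemma \ref{lem:sink} with
  $U=\Om(r/2)$. If no trajectory escapes, then $\Om=U$ as in Case 2. So
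  suppose that the trajectory of $x\in U$ escapes. Then $\la(x)\neq 0$,
  and we follow the flow of $+\la$ from $x$. While it stays in $\Om(r)$,
  we have $\frac d{dt}|\la|\geq\frac9{10}|\la|$ and $|\la|<b$. So this
  curve has length at most $r/9$, remains in $\Om(2r/3)$, and exists only
  for a finite time. Hence $\log\tau$ tends to $-\infty$ at both ends of
  the maximal integral curve of $\la$ through $x$, which is defined on a
  bounded interval. Its derivative $h$ must then exceed $1$ at some time
  and be negative at a later time. But \eqref{riccati} shows that
  $\la\cdot h>0$ whenever $h=1$, a contradiction.
\end{proof}

\begin{thm}\label{thm:top}
  Under the assumptions of Theorem \ref{thm:main}, the following hold.

  (1) Near each point $z\in\partial M\setminus\La$, the set $M$ is the
  disjoint union of one or two sets of the form $\{u>0\}$, where $u$ is
  smooth, $u(z)=0$ and $du(z)\neq 0$.

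  (2) The set $\La$ is the closure of the set of points of $\partial M$ at
  which $M$ is not finitely connected.

  (3) Each point of $\La$ is the initial point of a non--constant geodesic
  segment contained in $\La$.
\end{thm}
\begin{proof}
  (1) By Theorem \ref{thm:main}, the complete length space $\hatm$ is
  locally compact. So its closed bounded subsets are compact, by the
  Hopf--Rinow theorem for length spaces \cite[Section 2.5]{BBI}. Since
  $z\notin\La$, each sequence in $M$ which converges to $z$ thus has a
  subsequence which converges in $\hatm$ to a point of $\iota^{-1}(z)$.
  Distinct points of $\iota^{-1}(z)$ have disjoint neighborhoods in
  $\hatm$. So the corresponding sets $W_+$ are disjoint near $z$, and the
  covectors $du(z)$ are negative multiples of each other. Hence there are
  at most two such points, and their sets $W_+$ exhaust $M$ near $z$.

  (2) By (1), $M$ is finitely connected at all boundary points outside the
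  closed set $\La$. Conversely, let $z\in\La$ be the limit of a sequence
  $x_j$ which tends to infinity for $\dist$, and let $\ep>0$ be small. In
  a chart centered at $z$, Proposition \ref{prop:infinity} provides
  patches with base points $x_j$ and common constants. Lemma
  \ref{lem:uniform} gives points $q_j$ and one number $s\in(0,\ep]$ such
  that the component $P_j$ of $q_j$ in $M\cap\{|x-q_j|<s\}$ stays at
  uniformly bounded distance from $x_j$, and $|q_j-x_j|<\ep$. So the $q_j$
  tend to infinity for $\dist$, too, and each $P_j$ contains only finitely
  many of them. After passing to a subsequence, they converge to a point
  $z'\in\partial M$ with $|z'-z|\leq\ep$.

  Let $O\subset\{|x-z'|<s/2\}$ be a neighborhood of $z'$. For large $j$,
  the point $q_j$ lies in $O$, and its component in $M\cap O$ is contained
  in $P_j$. Hence $M\cap O$ has infinitely many components, and $M$ is not
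  finitely connected at $z'$.

  (3) Let $z$ and $x_j$ be as in (2). It suffices to find $t_0>0$ and, for
  all large $j$, a $D$--geodesic $c_j:[0,t_0]\to M$ with $c_j(0)=x_j$ and
  $|c_j'(0)|=1$. For small $t_0$ these segments have bounded length, so a
  subsequence converges to a segment in $\La$ starting at $z$.

  If $g$ is indefinite, take $c_j'(0)$ to be null, with
  $d\tau(c_j'(0))\geq 0$. Part (3) of Lemma \ref{lem:basic} and Sturm
  comparison show that $\tau(c_j(t))\geq\tau(x_j)/4$ for $t\leq t_0$, as
  long as $c_j$ stays in $M$, where $t_0$ does not depend on $j$. So $c_j$
  stays in $M$ by the continuation principle.

  If $g$ is definite, suppose that all $D$--geodesics from $x_j$ with unit
  initial velocity meet $\partial M$ by time $t_0$. Since $\partial M$ is
  at infinity, the exponential map of $g$ is then defined on all of
  $T_{x_j}M$, so it is onto by the Hopf--Rinow theorem. Thus $M$ is
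  bounded for $\dist$, which contradicts the choice of the $x_j$.
\end{proof}

We conclude with two situations in which $\La$ is empty.

\begin{cor}\label{final}
  Let $M\subset N$ and $g$ be as in Theorem \ref{thm:main}.

  (1) Suppose that $M$ is locally connected at each point of $\partial M$.
  This holds for example if $\barm$ is a topological manifold with
  boundary whose interior is $M$. Then $\barm$ is a smooth submanifold
  with boundary of $N$, and $\iota:\hatm\to\barm$ is a diffeomorphism. If
  each component of $\partial M$ contains a point at which $S$ does not
  tend to zero, then $g$ is projectively compact of order $2$.

  (2) Suppose that $\partial M$ contains no non--constant geodesic
  segment. Then $\iota$ is a proper immersion onto $\barm$, the scalar
  curvature has no zeros on $\partial\hatm$, and $g$ is projectively
  compact of order $2$ on $\hatm$.
\end{cor}
\begin{proof}
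  In both cases $\La=\emptyset$ by Theorem \ref{thm:top}. So preimages of
  compact sets under $\iota$ are closed and bounded, and hence compact.
  Thus $\iota$ is proper and has image $\barm$. In (1), local
  connectedness allows only one sheet at each boundary point, so $\iota$
  is an embedding. In (2), no component of $\partial\hatm$ can be totally
  geodesic. The remaining claims follow from Theorem \ref{thm:main}.
\end{proof}

Wherever the order is $2$, the results of \cite{Proj-comp2} now apply to
$\hatm$, see Corollary 6 of \cite{Scalar} for a summary. In particular,
$g$ is then asymptotically Einstein and induces a conformal structure on
the boundary.

\end{document}
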